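\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

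\begin{document}
\title{\sc Uniform resolvent and Strichartz estimates for Schr\"odinger equations with logarithmically many critical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $H=-\Delta+V$ on $\R^n$, $n\ge3$, for large real potentials in a family of scaling-critical classes $\cL_b$, $b\ge0$, which lie between $L^{n/2,\infty}$ and the Morrey-Campanato spaces. Roughly speaking, a potential in $\cL_b$ may have $\log^b(R/r)$ critical bumps of radius $r$ in each ball of radius $R$. For $b<1$ we prove uniform weighted resolvent estimates, uniform Sobolev inequalities and all global Strichartz estimates, including the double endpoint, assuming only that $H$ is coercive. The exponent $1$ is sharp: for every $b>1$ we construct a bounded potential in $\cL_b$ for which $H$ is coercive and has an embedded eigenvalue.
\end{abstract}

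\section{Introduction}
The $L^2$ norm of the resolvent of a Schr\"odinger operator $H=-\Delta+V$ blows up as the spectral parameter $z$ approaches $[0,\infty)$, but a weighted resolvent $w(H-z)^{-1}w$ may remain bounded. By the work of Kato \cite{Ka} and Rodnianski-Schlag \cite{RS}, such a bound with $w=|V|^{1/2}$ allows one to transfer global-in-time estimates from $e^{it\Delta}$ to $e^{-itH}$. In this paper we ask how many scaling-critical singularities $V$ may have before this bound is lost.

For small potentials a natural class is the Morrey-Campanato (or Fefferman-Phong) space $M^{n/2,\sigma}$ with $\sigma>(n-1)/2$, see \cite{CS,RV,KK}. The results for large potentials concern smaller classes. Burq-Planchon-Stalker-Tahvildar-Zadeh \cite{BPST} treated one inverse-square singularity under a coercivity and a repulsivity condition. Under conditions of the same type, Bouclet-Mizutani \cite{BM} allowed additional subcritical singularities, and obtained resolvent estimates with Morrey-Campanato weights, the Sobolev inequality of \cite{KRS} and the double endpoint Strichartz estimate. Repulsivity is not needed for $V\in L^{n/2}$ (Goldberg \cite{Go}). Mizutani \cite{Mi} treated the closure of $C_0^\infty$ in $L^{n/2,\infty}$, which excludes inverse-square poles, assuming the absence of nonnegative eigenvalues and resonances. Duyckaerts \cite{Du} proved high energy resolvent estimates for finitely many poles. All these large potentials belong to $L^{n/2,\infty}$, so they have a bounded number of critical bumps at each scale.

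We have two aims. The first is to prove the estimates of \cite{BM} for $n\ge3$ when the number of bumps is unbounded, with no repulsivity and no spectral hypothesis other than coercivity. The potential may then have uncountably many inverse-square poles of any positive strength, and it need not decay at infinity.

The second is to determine how fast the number of bumps may grow. One might expect that coercivity suffices in $M^{n/2,\sigma}$, at least for $\sigma$ close to $n/2$, which would allow a small power. We show that this is false for every $\sigma<n/2$: the threshold is the first power of the logarithm. Unlike the potentials with embedded eigenvalues in \cite{IJ}, our example is concentrated near an extremely sparse set of points. Unlike the sparse potentials of \cite{MV}, its bumps form clusters of all sizes.

\section{Notation and main results}
Throughout, $n\ge3$, $2^*=\frac{2n}{n-2}$, $2_*=\frac{2n}{n+2}$ and $\Log t=\log(e+t)$. We write $\|\cdot\|$ for the norm of $L^2(\R^n)$ and of operators on it, and $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega)$. Sobolev and Lorentz spaces are denoted by $\cH^s$ and $L^{q,r}$. We set $B_R=B(0,R)$, $A(r,R)=\{r\le|x|\le R\}$ and
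$$\|w\|_{M^{q,\sigma}}=\sup_{x,R}R^{\frac nq-\frac n\sigma}\|w\|_{L^\sigma(B(x,R))}.$$
For $b\ge0$, let $\cL_b$ be the set of measurable $V:\R^n\to\R$ such that
$$[V]_b:=\sup_{x\in\R^n,\ R,t>0}\frac{t^{n/2}\,|\{y\in B(x,R):|V(y)|>t\}|}{\Log^b(tR^2)}<\infty .$$
This quantity is invariant under translations and under the scaling $V\mapsto\lambda^2V(\lambda\,\cdot)$. Integrating the distribution function, one finds
$$L^{\frac n2,\infty}=\cL_0\subset\cL_b\subset M^{\frac n2,\sigma},\qquad b\ge0,\quad 1\le\sigma<n/2 .$$
In particular the Fefferman-Phong inequality $\||V|^{1/2}f\|\le C\|\nabla f\|$ holds, see \cite{CF}.

\begin{assumption}\label{ass}
There is $\delta\in(0,1)$ such that $\scal{(-\Delta+V)f,f}\ge\delta\|\nabla f\|^2$ for all $f\in C_0^\infty(\R^n)$.
\end{assumption}

Under this assumption, $H=-\Delta+V$ is the self-adjoint operator with form domain $\cH^1$.

\begin{example}
Suppose that $K\cap B(x,R)$ can always be covered by $C\Log^b(R/r)$ balls of radius $r$. Then $V=c\dist(x,K)^{-2}$ belongs to $\cL_b$, and it satisfies Assumption \ref{ass} for every $c>0$. For the Cantor set $K=\{\sum_{k\ge1}\epsilon_k2^{-3^k}e_1:\epsilon_k=0,1\}$ one can take $b=\log2/\log3<1$, whereas $V\notin L^{n/2,\infty}$. Similarly, $V\in\cL_b$ if
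\begin{equation}\label{sparse}
|V(x)|\le C\scal{\dist(x,K)}^{-2n},\qquad \#(K\cap B(x,R))\le C\Log^bR\quad\text{for all }x,R.
\end{equation}
\end{example}

In the next two theorems the constants depend on $V$ only through $b$, $\delta$ and an upper bound for $[V]_b$.

\begin{theorem}[Uniform resolvent estimates]\label{th1}
Let $0\le b<1$ and let $V\in\cL_b$ satisfy Assumption \ref{ass}. Let $\frac{n-1}2<\sigma\le\frac n2$. Then, for $z\in\C\setminus[0,\infty)$, $w_1,w_2\in M^{n,2\sigma}$ and $f\in C_0^\infty(\R^n)$,
\begin{align}
\|w_1(H-z)^{-1}w_2f\|&\le C\|w_1\|_{M^{n,2\sigma}}\|w_2\|_{M^{n,2\sigma}}\|f\|,\label{res}\\
\|(H-z)^{-1}f\|_{L^{2^*,2}}&\le C\|f\|_{L^{2_*,2}}.\label{sob}
\end{align}
In particular, the spectrum of $H$ is purely absolutely continuous.
\end{theorem}

Let $\Gamma_HF(t)=\int_0^te^{-i(t-s)H}F(s)ds$. A pair $(p,q)$ is admissible if $p,q\ge2$ and $\frac2p+\frac nq=\frac n2$.

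\begin{theorem}[Global Strichartz estimates]\label{th2}
Let $V$ be as in Theorem \ref{th1}. For all admissible pairs $(p,q)$ and $(\tilde p,\tilde q)$, endpoints included, and all $\psi\in L^2$, $F\in L^1_{\rm loc}(\R;L^2)$,
$$\|e^{-itH}\psi-i\Gamma_HF\|_{L^p(\R;L^{q,2})}\le C\|\psi\|+C\|F\|_{L^{\tilde p'}(\R;L^{\tilde q',2})}.$$
\end{theorem}

\begin{remark}
For $n\ge3$, \cite[Theorems 2.5, 2.8 and 2.11]{BM} require Assumption \ref{ass}, the same inequality for $-V-x\cdot\nabla V$ in place of $V$, and $|x|V\in M^{n,2\sigma}$, $x\cdot\nabla V\in M^{n/2,\sigma}$. The condition on $|x|V$ gives $\int_{|x|>R}|V|^{2\sigma}\le CR^{n-4\sigma}$, hence $|\{|V|>t\}|\le Ct^{-n/2}$ on taking $R=t^{-1/2}$. Those potentials therefore belong to $\cL_0$.
\end{remark}

\begin{theorem}[Sharpness]\label{th3}
Let $b>1$ and $0<\delta<1$. There exist a set $K$ and a real potential $V$ satisfying \eqref{sparse} and Assumption \ref{ass} with this $\delta$, such that $1$ is an eigenvalue of $H$.
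\end{theorem}

For this $V\in\cL_b\cap L^\infty$, the estimates \eqref{res}, \eqref{sob} and every homogeneous Strichartz estimate with $p<\infty$ fail. We do not know what happens for $b=1$.

\begin{remark}
The threshold can be explained as follows. Two scatterers of radii $s$ and $s'$ can exchange a beam of unit wavelength only if their distance is at most about $ss'$. The logarithm of the radius is thus subadditive when interacting scatterers are merged. If $b<1$, merging stops at a bounded size, and we show that the resulting clusters decouple. If $b>1$, there are enough bumps to build cavities of all sizes, whose mirrors are smaller cavities.
\end{remark}

Section \ref{prelim} contains the decomposition into clusters and some local estimates. Section \ref{free} concerns the free operator and Section \ref{carl} Carleman estimates. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{main}. Section \ref{cex}, which is independent of these, proves Theorem \ref{th3}.

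\section{Preliminary materials}\label{prelim}
\subsection{Reduction to smooth potentials}\label{red}
If $V\in\cL_b$ and $\Sigma\subset B(x,R)$, then $\int_\Sigma|V|\le t|\Sigma|+Ct^{1-n/2}\Log^b(tR^2)$ for all $t>0$. Optimizing in $t$,
\begin{equation}\label{convex}
\int_\Sigma|V|\le C|\Sigma|^{1-\frac2n}\Log^{\frac{2b}n}(R^n/|\Sigma|).
\end{equation}
Conversely, \eqref{convex} applied to $\Sigma=\{|V|>t\}\cap B(x,R)$, when $|\Sigma|\ge t^{-n/2}$, bounds $[V]_b$. Hence the convolutions of $V$ with probability measures are bounded in $\cL_b$.

Choose $\chi_k\in C_0^\infty$ with $0\le\chi_k\le1$, $\chi_k\to1$ and $|\nabla\chi_k|\le(k|x|)^{-1}$. By Hardy's inequality, $\chi_k^2V$ satisfies Assumption \ref{ass} with $\delta/2$ for large $k$, and so do its mollifications. We obtain uniformly coercive $V_k\in C_0^\infty$, bounded in $\cL_b$, with $V_k\to V$ in $L^1_{\rm loc}$. By the Fefferman-Phong inequality, $V_k\to V$ strongly as operators from $\cH^1$ to $\cH^{-1}$, so the resolvents and the unitary groups converge strongly. By Fatou's lemma, it suffices to prove Theorems \ref{th1} and \ref{th2} for the $V_k$.

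Until the end of Section \ref{main} we thus assume that $b<1$ and $0\ne V\in C_0^\infty$. Implicit constants may depend on $n$, $b$, $\delta$ and a bound for $[V]_b$. We set $Y=|V|^{1/2}$ and $Z=\sgn(V)Y$.

\subsection{Clusters}
Let $q_0=(2n+1)/4$. We call $W>0$ a \emph{sparse weight} if $|\nabla\log W|\le1$ and $\|W\|_{L^{q_0}(B(x,R))}\le\Log R$ for all $x$ and $R\ge1$. Sparse weights are uniformly bounded.

The function $\theta=|V|*e^{-|\cdot|}$ satisfies $|\nabla\log\theta|\le1$ and $[\theta]_b\lesssim1$, hence $\theta\lesssim1$. Since $q_0>n/2$, integration of its distribution function shows that, for $0<\ep<1$,
\begin{equation}\label{W}
\min(\theta,\ep)=\ep'W\quad\text{with $W$ a sparse weight and }\ep'=C\ep^{1/(2n+1)}.
\end{equation}
The following lemma is where $b<1$ matters.

\begin{lemma}\label{cluster}
Let $0<\ep<1$, $N\ge1$ and $s_0\ge100$. There is $S$, depending only on these numbers and on $n,b,[V]_b$, such that $\{\theta>\ep\}$ is covered by finitely many balls $B(x_j,s_j)$ with
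$$s_0\le s_j\le S,\qquad |x_i-x_j|\ge s_is_j\log^N(s_is_j)\quad(i\ne j).$$
Any ball of radius $R$ contains at most $C_\ep\Log R$ of the centers.
\end{lemma}

\begin{proof}
Take a maximal $1$-separated subset of the bounded set $\{\theta>\ep\}$. Since $\theta>\ep/e$ within distance $1$ of its points, at most $C_\ep\Log^bR$ of them lie in a ball of radius $R$. Start with the balls of radius $s_0$ centered at these points. Whenever two balls violate the separation condition, replace them by $B(x_i,2s_is_j\log^N(s_is_j))$, which contains both. By induction, the radius $s$ of a ball formed from $m$ initial ones satisfies $\log s\le m\log s_0+(m-1)(N+1)\log\log s$. Since $m\le C_\ep\Log^bs$ and $b<1$, $s$ is bounded.
\end{proof}

With $R_j=s_j\log^Ns_j$, the balls $B(x_j,R_j)$ are disjoint, and
\begin{equation}\label{sep}
\frac{s_j}D\le\frac{C_N}{\log^ND}\ \ (D\ge R_j),\qquad
\frac{s_is_j}{|x_i-x_j|}\le\frac{C_N}{\log^N|x_i-x_j|},\qquad
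\sum_{j:\,|x-x_j|\ge s_0}\frac1{\log^3|x-x_j|}\le\frac{C_\ep}{\log s_0}.
\end{equation}

\subsection{Local estimates}
Let $P=-\Delta-E$ with $0\le E\le1$. We consider $\cH^2_{\rm loc}$ solutions of
\begin{equation}\label{eq}
(P+V)u=Zh,\qquad h\in L^2 .
\end{equation}
Cutting off a fundamental solution of $P$, we find $\eta\in L^1$ and $\rho\in C_0^\infty$, supported in $B_1$ and bounded in these spaces uniformly in $E$, such that
\begin{equation}\label{mean}
v=\rho*v+\eta*Pv\quad\text{for all }v.
\end{equation}

\begin{lemma}\label{local}
Let $u$ solve \eqref{eq}, and set $u_x=\|u\|_{L^1(B(x,5))}$, $h_x=\|h\|_{B(x,5)}$. Then
$$\|u\|_{\cH^1(B(x,1))}\lesssim u_x+h_x,\quad \|Yu\|_{B(x,1)}\lesssim\theta(x)^{\frac12}u_x+h_x,\quad \|Pu\|_{L^1(B(x,1))}\lesssim\theta(x)u_x+\theta(x)^{\frac12}h_x .$$
\end{lemma}

\begin{proof}
Let $x=0$. For real $\chi\in C_0^\infty$, Assumption \ref{ass} gives
\begin{equation}\label{cac}
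\delta\|\nabla(\chi v)\|^2\le\|v\nabla\chi\|^2+E\|\chi v\|^2+|\scal{(P+V)v,\chi^2v}| .
\end{equation}
Taking for $\chi$ a high power of a cutoff and interpolating, we get $\|v\|_{\cH^1(B_r)}\lesssim\|v\|_{L^1(B_{r+1})}+\|(P+V)v\|_{\cH^{-1}(B_{r+1})}$ for $1\le r\le4$. This proves the first estimate, even on $B_4$. By Cauchy-Schwarz, $\|Pu\|_{L^1(B_3)}\lesssim\theta^{1/2}(u_x+h_x)$.

Now $v=\eta*Pu$ satisfies $(P+V)v=Zh-\rho*Pu-V(\rho*u)$, and $|\rho*u|\lesssim u_x$ on $B_2$. Hence $\|v\|_{\cH^1(B_1)}\lesssim\theta^{1/2}u_x+h_x$. The second estimate follows from \eqref{mean}, and the third from Cauchy-Schwarz.
\end{proof}

We write $v^*(x)=\|v\|_{L^1(B(x,1))}$. In an $L^2$ norm whose weight has bounded logarithmic gradient, replacing the radius $1$ by another fixed radius gives an equivalent norm. We use this without comment.

\section{Free resolvent estimates}\label{free}
Let $p_0=\frac{2(n+1)}{n+3}$ be the Stein-Tomas exponent. Define $p_1\in(1,p_0)$ and $\vartheta\in(0,1)$ by $\frac1{p_1}-\frac1{p_1'}=\frac1{q_0}$ and $\frac1{p_1'}=\frac{1-\vartheta}{p_0'}$, and set $\gamma=\vartheta/8$. In this section $W$ is a sparse weight and $T_m$ is the Fourier multiplier with symbol $m$. Let $k\in\R^n$ satisfy $C_0^{-1}\le E+|k|^2\le C_0$; constants may depend on $C_0$. The symbol of $e^{k\cdot x}Pe^{-k\cdot x}$ is
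$$p=\alpha+i\beta,\qquad \alpha=|\xi|^2-E-|k|^2,\quad\beta=2k\cdot\xi .$$

\begin{lemma}\label{mult}
Suppose that $m$ is supported in $|\xi|\lesssim1$, that $|m|\lesssim D\scal{D\alpha}^{-3/2}$ for some $D\ge1$, and that $|\check m(x)|\lesssim\nu\scal x^{-1/8}$. Then $\|W^{1/2}T_mW^{1/2}\|\lesssim\nu^\vartheta$.
\end{lemma}

\begin{proof}
By the Stein-Tomas theorem on each sphere, $T_m$ is bounded from $L^{p_0}$ to $L^{p_0'}$. The same holds after a smooth truncation of the kernel to $\scal x\sim R$, since this is an average of modulations. By interpolation, the truncated operator has norm $O((\nu R^{-1/8})^\vartheta)$ from $L^{p_1}$ to $L^{p_1'}$. It only couples neighboring cubes of side $R$, so by H\"older's inequality its weighted norm is $O((\nu R^{-1/8})^\vartheta\Log R)$. Sum over dyadic $R$.
\end{proof}

\begin{proposition}\label{param}
For $\ell\ge1$ there are symbols $g,e$ such that $pg=1+e$, $\|W^{1/2}T_gW^{1/2}\|\lesssim1$, and
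\begin{equation}\label{half}
\|T_mW^{1/2}\|+\|W^{1/2}T_m\|\lesssim\ell^{1/2}\scal{\ell k}^{-\gamma}\quad\text{whenever}\quad|m|\le\scal\xi|g|+\ell|e|.
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta\in C_0^\infty(\R)$ equal $1$ near $0$. Put $g=\mp i\int_0^\infty\zeta(t/\ell)e^{\pm itp}dt$, with the upper signs where $\beta>0$ and the lower signs elsewhere. Integration by parts gives $|g|+\ell|e|\lesssim\ell\scal{\ell p}^{-1}$. Large frequencies are harmless since $W$ is bounded. We may therefore assume that $k$ is parallel to $e_1$ and insert a product $\chi(\xi)$ of one-dimensional cutoffs. If $a$ is bounded and of bounded variation, van der Corput's lemma in each variable gives
\begin{equation}\label{vdc}
\Big|\int e^{ix\cdot\xi+it\alpha}a(\xi_1)\chi(\xi)d\xi\Big|\lesssim\scal t^{-\frac n2}\big\langle x/\scal t\big\rangle^{-1}\lesssim\scal t^{-\frac54}\scal x^{-\frac14}.
\end{equation}
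Split $\chi g$ smoothly into pieces with $\scal t\sim D$, $D$ dyadic. By \eqref{vdc}, each satisfies the hypotheses of Lemma \ref{mult} with $\nu=D^{-1/4}$, and the first estimate follows.

For \eqref{half} it suffices, by the $TT^*$ argument, to apply the lemma to
$$m_0=\chi\,\ell\scal{\ell p}^{-2}=\frac\chi{2\ell s}\int_\R e^{it\alpha-s|t|}dt,\qquad s=(\beta^2+\ell^{-2})^{1/2}.$$
By \eqref{vdc}, $|\check m_0|\lesssim\scal x^{-1/4}$. Also $|m_0|\lesssim\ell\scal{\ell\alpha}^{-3/2}\scal{\ell\beta}^{-1/2}$, so $\|m_0\|_{L^1}\lesssim\scal{\ell k}^{-1/2}$ in polar coordinates. We can thus take $\nu=\scal{\ell k}^{-1/4}$.
\end{proof}

Let $R_0=(-\Delta-1-i0)^{-1}$. Let $\cT f$ be the restriction of $\hat f$ to $\mathbb S^{n-1}$, normalized so that $\|\cT f\|^2=\im\scal{R_0f,f}$, the norm being that of $L^2(\mathbb S^{n-1})$.

\begin{proposition}\label{out}
We have $\|W^{1/2}R_0f\|+\|\cT f\|\lesssim\|W^{-1/2}f\|$. If $\supp f\subset B_{3a}$, $a\ge n$ and $F=a^{1/2}\|f\|$, then
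\begin{gather}
\|W^{1/2}R_0f\|+\|R_0f\|_{L^{p_0'}}\lesssim F,\qquad |R_0f(x)|\lesssim(a/|x|)^{\frac{n-1}2}F\quad(|x|\ge6a),\label{out1}\\
a^{-1/2}\|R_0f\|_{A(9a,21a)}\lesssim\|\cT f\|+F/a .\label{out2}
\end{gather}
\end{proposition}

\begin{proof}
For the first assertion, take $E=1$, $k=0$ and $\ell\to\infty$ in Proposition \ref{param}.

Next, use a partition of unity in $\xi$ and factorize $|\xi|^2-1$ as in \cite{AH}. Then $R_0f$ is the sum of a function of $\cH^1$ norm $O(\|f\|)$ and of finitely many terms which, in suitable coordinates, read $\int\one_{x_1>t}\,\cT^*g_t(x)\,dt$ with $\|g_t\|\lesssim\|f(t,\cdot)\|_{L^2(\R^{n-1})}$. Minkowski's inequality gives the first bound in \eqref{out1}, as well as the Agmon-H\"ormander estimate $\|R_0f\|_{B_{30a}}\lesssim a^{1/2}F$. The pointwise bound follows from the decay of the kernel.

For \eqref{out2}, expand in spherical harmonics. Outside $B_{3a}$ the radial factors are multiples of $r^{1-n/2}H^{(1)}_\nu(r)$, and their coefficients have $\ell^2$ norm comparable to $\|\cT f\|$. The modes $\nu\le6a$ are handled by the bound $\sqrt{r^2-\nu^2}\,|H_\nu^{(1)}(r)|^2\le2/\pi$ for $r>\nu$, see \cite[\S13.74]{Wa}. Let $v$ be the sum of the other modes, and $\zeta$ a radial cutoff at scale $a$ supported in $A(3a,5a)$. Then $\|\nabla(\zeta v)\|^2\ge\frac75\|\zeta v\|^2$, so
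$$\|\zeta v\|_{\cH^1}^2\lesssim\|\nabla(\zeta v)\|^2-\|\zeta v\|^2=\|v\nabla\zeta\|^2\lesssim F^2/a .$$
If $\chi$ increases from $0$ to $1$, at scale $a$, in the region where $\zeta=1$, then $\chi v=-R_0[\Delta,\chi]v$. The Agmon-H\"ormander estimate now gives $a^{-1/2}\|v\|_{A(9a,21a)}\lesssim F/a$.
\end{proof}

Since $Y$ need not belong to $L^{n,\infty}$, the next estimate does not follow from H\"older's inequality as it does in \cite{BM}. We write $\Gamma_0=\Gamma_{-\Delta}$.

\begin{proposition}\label{mixed}
The maps $\Gamma_0Y:L^2_tL^2_x\to L^2_tL^{2^*,2}_x$ and $Y\Gamma_0:L^2_tL_x^{2_*,2}\to L^2_tL^2_x$ have norm $O(1)$.
\end{proposition}

\begin{proof}
By duality and time reversal it suffices to treat the first map, with $\int_0^t$ replaced by $\int_{-\infty}^t$. Fix $\sigma<n/2$ close to $n/2$. There is an $A_1$ weight $w\ge|V|$ whose $A_1$ constant and $M^{n/2,\sigma}$ norm are $O(1)$, see \cite{CF}. We use the Littlewood-Paley inequality in $L^2(w^{-1}dx)$ and the bound $\|u\|_{L^{2^*,2}}^2\lesssim\sum\|u_j\|^2_{L^{2^*,2}}$ for the dyadic pieces $u_j$ of $u$, which follows by real interpolation from its $L^r$ version. By scaling, we are reduced to frequencies $|\xi|\sim1$, with $w^{1/2}$ in place of $Y$.

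Let $\Gamma^D$ be the part of this operator smoothly localized to $\scal{t-s}\sim D$. The part $D=1$ is bounded from $L^p_xL^2_t$ to $L^2_tL^r_x$ whenever $p\le2\le r$. By Plancherel's theorem and the Stein-Tomas theorem, $\|\int e^{-is\Delta}F(s)ds\|\lesssim\|F\|_{L^{p_0}_xL^2_t}$ at unit frequency. Localize to time intervals of length $D$ and separate $t$ from $s$ by Fourier inversion of the cutoff. Conservation of mass, the endpoint estimate of \cite{KT} and the dispersive estimate give, respectively,
$$\|\Gamma^D\|_{L^{p_0}_xL^2_t\to L^2_tL^2_x}\lesssim D^{\frac12},\qquad\|\Gamma^D\|_{L^{p_0}_xL^2_t\to L^2_tL^{2^*}_x}\lesssim1,\qquad\|\Gamma^D\|_{L^1_xL^2_t\to L^2_tL^\infty_x}\lesssim D^{1-\frac n2}.$$
Interpolate with weight $\frac34(n-2)\tau$ on the first bound and $\tau$ on the third, where $\tau>0$ is small. We get the bound $D^{-(n-2)\tau/8}$ from $L^p_xL^2_t$ to $L^2_tL^r_x$ for some $p>2_*$ and $r\in(2,2^*)$. By Bernstein's inequality we may lower $p$ to $\frac1p=\frac12+\frac1{2\sigma}$. The kernel decays rapidly for $|x-y|\gg D$, and H\"older's inequality on cubes of side $D$ costs a factor $D^{n/(2\sigma)-1}$. For $\sigma$ close to $n/2$ we can sum over dyadic $D$. Finally, $L^r\subset L^{2^*,2}$ at unit frequency.
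\end{proof}

\section{Carleman estimates}\label{carl}
\subsection{A general estimate}
Let $\phi,\kappa$ be real and $\mu,\ell$ positive smooth functions on an open set $\Omega$, such that
\begin{gather}
C_0^{-1}\le E+|\nabla\phi|^2\le C_0,\quad|\phi''|\le\frac{C_0}{\ell^2},\quad|\nabla\log\mu|\le\frac{C_0}\ell,\quad C_0^{-1}\scal{\ell\nabla\phi}^{-2\gamma}\le\mu\ell\le C_0,\label{c1}\\
\phi''(\xi,\xi)\ge\kappa|\xi|^2-\frac{C_0(\xi\cdot\nabla\phi)^2}{\ell^2|\nabla\phi|^2}\quad(\xi\in\R^n),\qquad\kappa(E+|\nabla\phi|^2)+\phi''(\nabla\phi,\nabla\phi)\ge\frac{\mu^2}{C_0},\label{c2}\\
|\nabla\ell|+(\ell|\nabla\phi|)^{-1}+\mu^{-2}\big(\kappa^2+|\Delta\kappa|+|\Delta^2\phi|\big)\le c_1 .\label{c3}
\end{gather}
Here $c_1$ is small, depending only on $n$ and $C_0$. In particular $\ell$ is large.

\begin{proposition}\label{carleman}
There is $\ep_0>0$, depending only on $C_0,n,b,\delta,[V]_b$, with the following property. Suppose that $\theta\le\ep_0$ on $\Omega$. Let $\chi\in C_0^\infty(\Omega)$, $0\le\chi\le1$, with $B(x,20\ell(x))\subset\Omega$ for $x\in\supp\chi$, and put $\chi^\sharp(x)=\sup_{B(x,10)}(|\nabla\chi|+|\nabla^2\chi|)$. Then solutions of \eqref{eq} satisfy
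$$\|\mu e^\phi\chi u\|\lesssim\|e^\phi\chi^\sharp u\|+\|e^\phi h\|_\Omega .$$
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $v\in\cH^2$ have compact support in $\Omega$, and $w=e^\phi v$. With $\mathcal S=\Delta+E+|\nabla\phi|^2$ and $\mathcal A=2\nabla\phi\cdot\nabla+\Delta\phi$, integration by parts gives
\begin{align*}
\|e^\phi Pv\|^2&=\|\mathcal Sw\|^2+\|\mathcal Aw\|^2+\int4\phi''(\nabla w,\nabla\bar w)+\big(4\phi''(\nabla\phi,\nabla\phi)-\Delta^2\phi\big)|w|^2,\\
\int\kappa|\nabla w|^2&=\int\big(\kappa(E+|\nabla\phi|^2)+\tfrac12\Delta\kappa\big)|w|^2-\re\scal{\mathcal Sw,\kappa w}.
\end{align*}
Apply \eqref{c2} and write $2\nabla\phi\cdot\nabla w=\mathcal Aw-(\Delta\phi)w$. All the errors are absorbed thanks to \eqref{c1} and \eqref{c3}, and we obtain
\begin{equation}\label{L2}
\|\mu e^\phi v\|\lesssim\|e^\phi Pv\| .
\end{equation}

\emph{Step 2.} Let $W$ be a sparse weight, and suppose that $B(x,10\ell(x))\subset\Omega$ for $x\in\supp v$. We claim that
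\begin{equation}\label{glue}
\int\mu e^{2\phi}(W+\mu)|v|^2\lesssim\mathcal N^2:=\int\frac{\mu e^{2\phi}}{W+\mu}|Pv|^2 .
\end{equation}
We combine \eqref{L2} with local parametrices, following the scheme of Koch-Tataru \cite{KoT}. Cover $\supp v$ by balls $B^i=B(y_i,\ell(y_i))$, $y_i\in\supp v$, whose doubles have bounded overlap. Let $\chi_i$ be a cutoff adapted to $2B^i$ and equal to $1$ on $B^i$. On $2B^i$, the functions $\mu$ and $\ell$ are constant up to bounded factors, and $\phi$ differs by $O(1)$ from an affine function with gradient $k_i=\nabla\phi(y_i)$. Let $g_i,e_i$ be given by Proposition \ref{param} for $k_i$ and $\ell(y_i)$. By \eqref{c1}, the bound in \eqref{half} is $O(\ell\mu^{1/2})$.

Write $\one_{W\ge\mu}Pv=\sum f_i$, where the $f_i$ live on disjoint subsets of the $B^i$, and set $v_i=\chi_ie^{-k_i\cdot x}T_{g_i}(e^{k_i\cdot x}f_i)$. Proposition \ref{param} yields
$$\|(\mu W)^{1/2}e^\phi v_i\|+\|\mu e^\phi v_i\|+\|e^\phi(Pv_i-f_i)\|\lesssim\|(\mu/W)^{1/2}e^\phi f_i\| .$$
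Thus $\sum v_i$ obeys the bound \eqref{glue}. By \eqref{L2}, $v'=v-\sum v_i$ satisfies $\|\mu e^\phi v'\|\lesssim\|e^\phi Pv'\|\lesssim\mathcal N$. Finally, apply $1=g_ip-e_i$ to $e^{k_i\cdot x}\chi_iv'$, writing $P(\chi_iv')=\chi_iPv'-2\operatorname{div}(v'\nabla\chi_i)+v'\Delta\chi_i$. By \eqref{half},
$$\|(\mu W)^{1/2}e^\phi\chi_iv'\|\lesssim\|e^\phi Pv'\|_{2B^i}+\|\mu e^\phi v'\|_{2B^i}.$$
Summing the squares proves \eqref{glue}.

\emph{Step 3.} Let $v=\chi u$, and let $W,\ep'$ be given by \eqref{W} with $\ep=\ep_0$. Apply \eqref{glue} to $\rho*v$. By \eqref{mean} and $W+\mu\lesssim1$, we see that \eqref{glue} also holds with $v^*$ and $(Pv)^*$ in place of $v$ and $Pv$. Near $\supp\chi$, Lemma \ref{local} gives
$$(Pv)^*(x)\lesssim\ep'W(x)\|v\|_{L^1(B(x,5))}+r(x),\qquad\|v\|_{B(x,1)}\lesssim\|v\|_{L^1(B(x,5))}+r(x),$$
where $r(x)=\|\chi^\sharp u\|_{B(x,5)}+h_x$. For small $\ep_0$ the term containing $\ep'$ is absorbed, and the result follows.
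\end{proof}

\subsection{Crossing the clusters}
\begin{proposition}\label{linear}
There is $1\le T_0\lesssim1$ such that, for $s\ge T_0$, solutions of \eqref{eq} with $E=1$ satisfy
$$\|u\|_{B_s}\le e^{T_0s}\big(\|u\|_{A(s,2s)}+\|h\|_{B_{2s}}\big).$$
\end{proposition}

We use a weight with a well around each cluster, inside which coercivity replaces the Carleman estimate. The wells can be superposed because they are $2$-plurisubharmonic in the sense of \cite{HL}. Each of them creates a saddle point, which we handle by combining several weights, as in \cite{Bu}.

\begin{proof}
By scale invariance it suffices to prove the estimate for one small $E>0$, independent of $V$. Apply Lemma \ref{cluster} with $N=6$ and $\ep=\ep_0$; this is not circular, because $C_0$ will depend only on $n$. We choose $s_0$ large, and then $E$ small and $s$ large in terms of $S$. Keep the clusters with $|x_j|\le3s$, and put
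$$t_j=100s_j,\qquad\psi_j^\pm(x)=2t_j^{1/2}|x-x_j\mp s_je_2|^{1/2},\qquad z_j^\pm=x_j\pm s_je_2-t_je_1 .$$
The only zero of $e_1+\nabla\psi_j^\pm$ is $z_j^\pm$, and $\psi_j^\mp>\psi_j^\pm$ at this point. By homogeneity there are absolute constants $c,c'\in(0,1/100)$ such that
\begin{equation}\label{saddle}
\psi_j^\mp-\psi_j^\pm\ge ct_j\ \text{ on }B(z_j^\pm,4ct_j),\qquad|e_1+\nabla\psi_j^\pm|\ge c'\ \text{ outside }B(z_j^\pm,ct_j).
\end{equation}
For each choice of signs $\omega=(\omega_j)$, let
$$\phi_\omega=x\cdot e_1+\frac{c'|x|^2}{100s}+\sum_j\psi_j^{\omega_j},\qquad\mu^2=\frac1{\ell^2}=\frac1s+\sum_j\frac{t_j^{1/2}}{(t_j+|x-x_j|)^{3/2}},$$
and let $\Omega$ be $B_{2s}$ with the closed balls $\bar B(x_j,t_j/50)$ and $\bar B(z_j^{\omega_j},ct_j)$ removed.

We check \eqref{c1}--\eqref{c3}. By \eqref{sep}, the terms with $|x-x_j|\ge R_j$ contribute at most $c'/4$ to $\nabla\phi_\omega$. There is at most one other term, so $c'/2\le|\nabla\phi_\omega|\le12$ on $\Omega$. With $d=\min(s,\min_j|x-x_j|)$ we have, on $\Omega$,
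$$|\nabla^{2+m}\phi_\omega|+|\nabla^m\mu^2|\lesssim\mu^2d^{-m}\quad(m\le2),\qquad\mu^2\lesssim s_0^{-1},\qquad\mu^2d^2\gtrsim s_0 .$$
The Hessian of $|x|^{1/2}$ has one eigenvalue $-\frac14|x|^{-3/2}$, and the others equal $\frac12|x|^{-3/2}$. Hence the trace of $\phi_\omega''$ on every $2$-plane is at least $c''\mu^2$, with $c''>0$ absolute. Take $\kappa=\frac12c''\mu^2-\phi_\omega''(\nu,\nu)$, where $\nu=\nabla\phi_\omega/|\nabla\phi_\omega|$. Then $\phi_\omega''\ge\kappa+\frac12c''\mu^2$ on $\nu^\perp$, and \eqref{c1}--\eqref{c3} hold for $E$ small and $s_0$ large.

Let $\chi$ vanish outside $B_{7s/4}$ and on the balls $B(x_j,t_j/40)$, $B(z_j^{\omega_j},2ct_j)$. Let it equal $1$ on $B_{3s/2}$ outside the balls $B(x_j,t_j/30)$, $B(z_j^{\omega_j},3ct_j)$. We have $|\phi_\omega|\lesssim s$ on $B_{2s}$, and there are at most $e^s$ choices of $\omega$. Proposition \ref{carleman} therefore gives
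$$I:=\sum_\omega\|\mu e^{\phi_\omega}u\|^2_{B_{3s/2}}\lesssim\sum_{\omega,j}\Big(\|e^{\phi_\omega}u\|^2_{B(x_j,t_j/25)}+\|e^{\phi_\omega}u\|^2_{B(z_j^{\omega_j},4ct_j)}\Big)+e^{Cs}\big(\|u\|^2_{A(s,2s)}+\|h\|^2_{B_{2s}}\big),$$
where only the $j$ with $B(x_j,2t_j)\subset B_{3s/2}$ need to be included.

By \eqref{saddle}, the second term in the sum is at most $e^{-2ct_j}\|e^{\phi_{\omega'}}u\|^2_{B(x_j,2t_j)}$, where $\omega'$ is $\omega$ with the $j$-th sign reversed. For the first term, \eqref{cac} and Poincar\'e's inequality give, when $ES^2$ is small,
$$\|u\|_{B(x_j,t_j/2)}\lesssim\|u\|_{x_j+A(t_j/2,t_j)}+t_j\|h\|_{B(x_j,t_j)}.$$
The function $(x-x_j)\cdot e_1+\psi_j^\pm$ is at most $0.49\,t_j$ on $B(x_j,t_j/25)$ and at least $0.9\,t_j$ on this annulus. So $\phi_\omega$ is larger on the annulus by at least $t_j/3$. As $\mu^2\gtrsim1/t_j$ on $B(x_j,2t_j)$, the whole sum is $O(\sup_jt_je^{-2ct_j})I+e^{Cs}\|h\|^2_{B_{2s}}$. The first part is absorbed for large $s_0$.
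\end{proof}

\subsection{Outside an isolated cluster}
The exponential loss in Proposition \ref{linear} disappears slightly outside a cluster. This is an analogue for rough potentials of the exterior estimates of \cite{CV}.

\begin{proposition}\label{doubling}
Let $N_0=1+2/\gamma$. There are $\ep_1\gtrsim1$ and $s_1\lesssim1$ with the following property. If $s\ge s_1$, $a=s\log^{N_0}s$ and $\theta\le\ep_1$ on $A(s,30a)$, then solutions of \eqref{eq} with $E=1$ satisfy
$$\|u\|_{A(a/2,3a)}\lesssim\|u\|_{A(10a,20a)}+C_s\|h\|_{B_{30a}},\qquad\|u\|_{B_{3a}}\le C_s\big(\|u\|_{A(10a,20a)}+\|h\|_{B_{30a}}\big).$$
The implicit constant is independent of $s$, and $C_s$ is locally bounded in $s$.
\end{proposition}

\begin{proof}
Let $T=16T_0$, $\tau=(8T^2)^{-1}$, $r=|x|$ and $\Omega=\{s<r<30a\}$. For a large constant $m_0$, define
$$m(r)=m_0+\frac ar+Tse^{-\tau r/s},\qquad\phi'(r)=\frac mr,\qquad\kappa=\mu^2=\frac m{r^2},\qquad\ell=r\,m^{-(1+\gamma)/2}.$$
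For large $s$ we have $|r^jm^{(j)}|\lesssim m^{1+j\gamma/2}$ for $j\le3$, uniformly in $m_0$. Indeed, if $\tau r\le2s\log s$, the left side is $O(m\log^js)$ and $m\ge a/r\gtrsim\log^{2/\gamma}s$. For larger $r$ the exponential term is negligible.

Next, $m/r\le2T$ and $|m'|\le2\tau T$, so
$$\kappa(1+\phi'^2)+\phi''\phi'^2=\mu^2(1+mm'/r)\ge\mu^2/2 .$$
The Hessian of $\phi$ equals $\kappa$ in the tangential directions, $\mu\ell=m^{-\gamma/2}$ and $\ell\phi'=m^{(1-\gamma)/2}$. Hence \eqref{c1} and \eqref{c2} hold with $C_0$ independent of $m_0$, and \eqref{c3} holds if $m_0$ and then $s$ are large.

Apply Proposition \ref{carleman} with $\chi=1$ on $A(2s,12a)$ and $\supp\chi\subset A(3s/2,18a)$:
$$\|\mu e^\phi u\|_{A(2s,12a)}\lesssim e^{\phi(2s+10)}\|u\|_{B_{3s}}+a^{-1}\|e^\phi u\|_{A(10a,20a)}+\|e^\phi h\|_\Omega .$$
Since $\phi(3s)-\phi(2s+10)\ge Ts/4=4T_0s$, Proposition \ref{linear} at radius $3s$ allows us to absorb the first term. On $A(a/2,20a)$ we have $\mu\sim1/a$, and $\phi$ varies by $O(1)$. This gives the first estimate. The second follows by using Proposition \ref{linear} once more.
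\end{proof}

\section{Proofs of the main results}\label{main}
\subsection{Decoupling of the clusters}
\begin{theorem}\label{BS}
For all $g\in L^2$, $\|g\|\lesssim\|(1+YR_0Z)g\|$.
\end{theorem}

\begin{proof}
Put $h=-(1+YR_0Z)g$ and $u=-R_0Zg$. Then $Yu=g+h$, $u$ solves \eqref{eq} with $E=1$, and
\begin{equation}\label{flux}
\|\cT Pu\|^2=-\im\scal{g+h,\sgn(V)g}\le\|g\|\|h\| .
\end{equation}
Apply \eqref{W} and Lemma \ref{cluster} with $N=2N_0+4/\vartheta$, choosing first $\ep\le\ep_1$ small and then $s_0$ large. Implicit constants do not depend on $\ep$ or $s_0$, and $o(1)$ refers to $s_0\to\infty$ with $\ep$ fixed. We write $\cE$ for any quantity bounded by $C(\ep,s_0)(\|h\|+\|h\|^{1/2}\|g\|^{1/2})$. Let $a_j=s_j\log^{N_0}s_j$, so that Proposition \ref{doubling} applies around each $x_j$.

\emph{Step 1: almost orthogonality.} By \eqref{sep} and Schur's test, the matrix with entries $c_{ij}=(a_ia_j/|x_i-x_j|)^{(n-1)/2}$ for $i\neq j$, and $c_{jj}=0$, has norm $o(1)$ on $\ell^2$. We also claim that, if $\supp f_j\subset B(x_j,21a_j)$,
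\begin{equation}\label{cross}
\Big\|W^{1/2}R_0\sum f_j\Big\|^2\lesssim\sum a_j\|f_j\|^2 .
\end{equation}
The restrictions of the $R_0f_j$ to the disjoint balls $B(x_j,R_j)$ are handled by \eqref{out1}. Outside this ball, on the shell $|x-x_j|\sim D$, interpolation in \eqref{out1}, H\"older's inequality and \eqref{sep} bound the norm of $W^{1/2}R_0f_j$ by
$$C(a_j/D)^\vartheta(\log D)\,a_j^{1/2}\|f_j\|\lesssim(\log D)^{-3}a_j^{1/2}\|f_j\| .$$
For fixed $D$ these shells overlap at most $C_\ep\log D$ times. Their total contribution over dyadic $D\ge s_0$ is thus $o(1)$, which proves \eqref{cross}.

\emph{Step 2: cutting out the clusters.} Let $\chi_j$ be a cutoff adapted to $B(x_j,2a_j)$ and equal to $1$ on $B(x_j,a_j)$, the clusters being indexed by $j\ge1$. Put $\chi_0=1-\sum\chi_j$, $v=\chi_0u$, $f_0=\rho*(\chi_0Pu)$ and $f_j=-\rho*[P,\chi_j]u$. Since $u-v$ has compact support, and $\cT(\rho*f)=\cT f$ by \eqref{mean},
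\begin{equation}\label{rep}
\rho*v=R_0f_0+\sum_{j\ge1}R_0f_j,\qquad\cT f_0+\sum_{j\ge1}\cT f_j=\cT Pu .
\end{equation}
Consider the finite quantities
$$X_0=\|W^{\frac12}v^*\|,\quad F_0=\|W^{-\frac12}(\chi_0Pu)^*\|,\quad X^2=\sum a_j^{-1}\|u\|^2_{x_j+A(10a_j,20a_j)},\quad F^2=\sum a_j\|[P,\chi_j]u\|^2 .$$
Near $\supp\chi_0$ we have $\theta=\ep'W$. Lemma \ref{local} and Proposition \ref{doubling} give the first two of the following bounds. The third follows from \eqref{mean}, \eqref{rep}, \eqref{cross} and Proposition \ref{out}:
\begin{equation}\label{sys}
F\lesssim X+\cE,\qquad F_0\lesssim\ep'(X_0+X)+\cE,\qquad X_0\lesssim F_0+F .
\end{equation}

\emph{Step 3: each cluster radiates little.} By the decay of the kernel of $\cT^*\cT$, we have $|\scal{\cT f_i,\cT f_j}|\lesssim c_{ij}(a_ia_j)^{1/2}\|f_i\|\|f_j\|$ for distinct $i,j\ge1$. Hence \eqref{flux} and \eqref{rep} imply
$$\sum_{j\ge1}\|\cT f_j\|^2\lesssim F_0^2+o(1)F^2+\cE^2 .$$
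By Lemma \ref{local} and \eqref{mean},
$$X^2\lesssim\sum a_j^{-1}\|\rho*v\|^2_{x_j+A(9a_j,21a_j)}+F_0^2+\cE^2 .$$
Insert \eqref{rep} here. On the $j$-th annulus, use \eqref{out2} for $R_0f_j$ and the pointwise bound \eqref{out1} for the other $R_0f_i$, $i\ge1$; the latter produces the matrix $(c_{ij})$. For $R_0f_0$ use the transpose of \eqref{cross}. We obtain $X\lesssim F_0+o(1)F+\cE$.

Together with \eqref{sys}, this gives $X+X_0\le\cE$ once $\ep$ is small and $s_0$ is large. Finally, by Lemma \ref{local} and Proposition \ref{doubling},
$$\|g\|^2\lesssim\|Yu\|^2+\|h\|^2\lesssim X_0^2+\sum\|u\|^2_{B(x_j,3a_j)}+\|h\|^2\le\cE^2 .$$
Thus $\|g\|\le C\|h\|$.
\end{proof}

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}
Write $R(z)=(H-z)^{-1}$ and $R_0(z)=(-\Delta-z)^{-1}$. Since $V\in C_0^\infty$, the compact operator $\mathcal K(\zeta)=YR_0(\zeta^2)Z$ is holomorphic for $\im\zeta>0$, continuous up to $\R$, and tends to $0$ at infinity. As $H\ge0$, $1+\mathcal K(\zeta)$ is invertible for $\im\zeta>0$. By scaling, complex conjugation and continuity, Theorem \ref{BS} bounds its inverse for all real $\zeta$. The maximum principle and the identity $YR(\zeta^2)Z=1-(1+\mathcal K(\zeta))^{-1}$ then give
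\begin{equation}\label{super}
\|YR(z)Y\|\lesssim1,\qquad z\in\C\setminus[0,\infty).
\end{equation}

The rest follows the perturbation scheme of \cite{RS,BM}. The estimate \eqref{res} holds for $R_0(z)$, see \cite[Proposition 5.3]{BM}. We may assume $\sigma<n/2$, so that $Y\in M^{n,2\sigma}$. Then \eqref{res} follows from \eqref{super} and
$$R(z)=R_0(z)-R_0(z)VR_0(z)+R_0(z)VR(z)VR_0(z).$$

By Kato's theorem \cite{Ka} and Plancherel's theorem in time, \eqref{super} implies that $Ye^{-itH}:L^2\to L^2_tL^2_x$ and $Y\Gamma_HY:L^2_tL^2_x\to L^2_tL^2_x$ have norm $O(1)$. Combine this with Proposition \ref{mixed}, the free estimates in Lorentz spaces \cite[Theorem 10.1]{KT}, and
$$e^{-itH}=e^{it\Delta}-i\Gamma_0Ve^{-itH},\qquad\Gamma_H=\Gamma_0-i\Gamma_0V\Gamma_0-\Gamma_0V\Gamma_HV\Gamma_0 .$$
We obtain the homogeneous and the double endpoint estimates. The other cases of Theorem \ref{th2} follow by unitarity, duality and complex interpolation.

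For \eqref{sob} we use an argument of Duyckaerts recorded in \cite{BM}. Apply the endpoint estimates to $e^{-izt}R(z)f$ on $[-T,T]$, divide by $\|e^{-izt}\|_{L^2(-T,T)}\ge\sqrt T$, and let $T\to\infty$. \qed

\section{An embedded eigenvalue}\label{cex}
We now prove Theorem \ref{th3}. As in Meshkov's construction \cite{Me}, we build the eigenfunction $u$ first and set $V=(\Delta+1)u/u$. It will be close to a sum of compactly supported waves, each of which is cut off where a much stronger wave is present. A \emph{cube} is a unit cube of the integer lattice.

\subsection{Two lemmas}
The first lemma moves a source away from the zeros of $u$. It rests on a known resolvent bound for damped operators, cf.\ \cite{BJ,IS}.

\begin{lemma}\label{absorb}
There are $c_0,C_1>0$, depending only on $n$, with the following property. Let $\Sigma\subset\R^n$ meet every cube in measure at least $1/10$. Let $0<\omega\in L^2$ with $|\nabla\log\omega|\le2c_0$, and let $f$ be real with $|f|\le2\omega$. Then there is a real $g\in\cH^2$ such that $|g|\le C_1\omega$ and $|f-(\Delta+1)g|\le C_1\omega\one_\Sigma$.
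\end{lemma}

\begin{proof}
Let $\mathcal P=\Delta+1+i\one_\Sigma$. Then $\|v\|_\Sigma^2\le\|\mathcal Pv\|\|v\|$. The part of $v$ with frequencies $|\xi|>2$ has norm at most $\|\mathcal Pv\|+\|v\|_\Sigma$. The remaining part $v'$ satisfies $\|v'\|\le C\|v'\|_\Sigma$ by the Logvinenko-Sereda theorem, see \cite{Kov}. Thus $\|v\|_{\cH^2}\le C\|\mathcal Pv\|$. The same holds for $\mathcal P^*$, so $\mathcal P$ is invertible.

For small $c_0$ the bound survives conjugation by $e^{-3c_0\scal{x-y}}$, for any $y$. Hence $v=\mathcal P^{-1}f$ satisfies $\|v\|_{B(y,1)}\le C\omega(y)$, and $|v|\le C_1\omega$ by elliptic regularity. Take $g=\re v$.
\end{proof}

The second lemma provides a conical beam joining a box to a distant point.

\begin{lemma}\label{beam}
There is an integer $d_0=d_0(n)$ such that the following holds for large $\lambda$. Let $Q=\prod[-l_i,l_i]$, $\lambda^{d_0}\le w\le l_i$ and $\lambda\le D/l_i\le\lambda^{2n+3}$ for all $i$. There is $\psi=\re(e^{ix_n}a)$, with $a\in C_0^\infty(B_{2D})$, such that
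\begin{enumerate}
\item[\rm(1)] $|\partial^\alpha a|\le C_\alpha\lambda^{-|\alpha|}$ for all $\alpha$, and hence $|(\Delta+1)\psi|\le1$;
\item[\rm(2)] $|(\Delta+1)\psi|\le C_M\lambda^{-M}$, for every $M$, outside $\mathcal Z=\frac12Q\cup B(De_n,w/2)$;
\item[\rm(3)] $|\psi|\ge D^{-n}$ on $9/10$ of each cube meeting $Q'=\{0\le x_n\le D/2,\ |x_i|\le l_i/40\ (i<n)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta\in C_0^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$, and put $y=x-De_n$ and
$$\Psi=\int_{\mathbb S^{n-1}}e^{iy\cdot\xi}h(\xi)d\xi,\qquad h(\xi)=\one_{\xi_n>0}\prod_{i<n}\zeta(8D\xi_i/l_i).$$
Let $\psi=\re(\chi\Psi)$ with $\chi=\chi_1(x_n)\zeta(|x'|/D)$. Here $\chi_1$ equals $1$ on $[-\frac w8,D+\frac w8]$, vanishes outside $[-\frac w4,D+\frac w4]$, and varies at scale $w$. Property (1) holds since $|\xi-e_n|\le C/\lambda$ on $\supp h$.

Let $\Lambda=\lambda^{2n+3}$. The derivatives of order $m$ of $h$ are $O(\Lambda^m)$. On $\supp\nabla\chi\setminus\mathcal Z$ we have $|y|\ge w/2$, and $\pm y/|y|$ are at distance at least $(8\Lambda)^{-1}$ from $\supp h$. Each integration by parts gains a factor $C\Lambda^2/w$, which gives (2). On cubes meeting $Q'$ we have $h(-y/|y|)=1$, and stationary phase gives $\Psi=c_n|y|^{-(n-1)/2}(e^{-i|y|}+O(\Lambda^{C_n}/D))$ with $c_n\neq0$. This implies (3).
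\end{proof}

\subsection{The family of waves}
Let $d=d_0+10(n+2)$. Choose an integer $\tau>n$ so large that $L=d(\tau-1)-1$ satisfies
\begin{equation}\label{bb}
2L+1\le\tau^b .
\end{equation}
This is possible because $b>1$. With $r_0$ sufficiently large in terms of $n$, $\tau$ and $\delta$, set
$$r_k=r_0^{\tau^k},\quad\lambda_{k+1}=r_k^{1/d},\quad w_k=r_k\lambda_{k+1}^{-n-2},\quad G_k=r_k^{12n},\quad\mathbf e_k(x)=e^{-c_0\dist(x,B_{r_k})}.$$
A \emph{wave} is a real $\psi\in C_0^\infty$, together with a \emph{level} $\Lambda_\psi(x)\ge0$ and a \emph{majorant} $\omega_\psi\ge|(\Delta+1)\psi|$ satisfying $|\nabla\log\omega_\psi|\le2c_0$. Translations and positive multiples act on all three functions.

We construct finite families $\cD_k$ of waves, with all $\psi$ and $\Lambda_\psi$ supported in $B_{r_k}$, such that $\Lambda_k=\max_{\cD_k}\Lambda_\psi$ and $\omega_k=\sum_{\cD_k}\omega_\psi$ satisfy
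\begin{equation}\label{ind}
\Lambda_k\ge G_{k+1}^{n+1}\ \text{ on }[-w_k,w_k]^n,\qquad\omega_k\le U_k\max(1,\Lambda_k).
\end{equation}
Here $U_0=r_0^{-1/2}\mathbf e_0$ and $U_k=r_k^{-4n}\mathbf e_k+\sum_{y\in T_k}U_{k-1}(\cdot-y)$, where $T_k$ is a set of $2L+1$ points defined below.

\emph{Generation $0$.} Fix $4n+4$ pairwise non-parallel unit vectors $\xi_i$, and $\chi\in C_0^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Let $\varrho=r_0G_1^{n+1}e^{-\scal x/w_0}$. The family $\cD_0$ consists of
$$\psi=\varrho\,\chi(x/r_0)\cos(\xi_i\cdot x),\qquad\Lambda_\psi=r_0^{-1/4}\varrho\one_{B_{r_0/4}},\qquad\omega_\psi=r_0^{-4/5}\varrho\,\mathbf e_0 .$$
Since $w_0\ge r_0^{9/10}$, and $\varrho\le1$ outside $B_{r_0/4}$, these are waves and \eqref{ind} holds.

\emph{Generation $k\ge1$.} Write $\lambda=\lambda_k$ and $G=G_k$, and put
$$D_j=\lambda^jr_{k-1},\qquad\alpha_j=\max(G^{L-j},1),\qquad j\ge0,$$
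so that $D_{L+1}=r_k$. Indices of coordinate vectors are taken modulo $n$. Let $Q_0=[-w_{k-1},w_{k-1}]^n$. For $1\le j\le L$, obtain the centered box $Q_j$ from $Q_{j-1}$ by replacing its half-width in the direction $e_j$ by $D_j/2$ and dividing the other half-widths by $40$. For $j\ge n$, all half-widths of $Q_j$ are at least $40^{-n}D_{j-n+1}$. In particular $Q_{j+n}\supset B_{3D_j}$ if $0\le j\le L-n$.

Let $T_k=\{0\}\cup\{\pm D_je_j:1\le j\le L\}$. The family $\cD_k$ consists of the following waves.
\begin{itemize}
\item The central copy $\alpha_n\cD_{k-1}$ and, for $1\le j\le L$, the translates of $\alpha_{j+n}\cD_{k-1}$ by $\pm D_je_j$.
\item For $1\le j\le L$ and each sign, $\alpha_jG^{1/2}$ times the beam of Lemma \ref{beam} in the direction $\pm e_j$, with $Q=Q_{j-1}$, $D=D_j$ and $w=40^{-n}w_{k-1}$. We give it
$$\Lambda_\psi=\alpha_j\one_{Q'},\qquad\omega_\psi=\alpha_jG^{1/2}e^{-c_0\dist(x,\mathcal Z)}+G^{-1}\mathbf e_k .$$
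\end{itemize}
These $2L$ beams, and later their copies, are the waves of generation $k$. To see that $\omega_\psi$ is a majorant, use Lemma \ref{beam} with $M=12nd\tau(L+2)$, for which $\lambda^{-M}=G^{-L-2}$.

Let us check \eqref{ind}. The two boxes $Q'$ of step $j$ form $Q_j$, so $\Lambda_k\ge\alpha_j$ on $Q_j$. By induction this also holds for $j=0$, and $\Lambda_k\ge\alpha_{j+n}G^{n+1}\ge\alpha_{j-1}$ on $B(\pm D_je_j,w)$. For $j=L-(n+1)\tau\ge n$ we have $\alpha_j=G_{k+1}^{n+1}$, and the half-widths of $Q_j$ are at least $40^{-n}r_k\lambda^{-(n+1)\tau-n}\ge w_k$. This is the first property.

For a beam of step $j$, we have just seen that $\Lambda_k\ge G\alpha_j$ within distance $w/2$ of $\mathcal Z$. Farther away, the first term of $\omega_\psi$ is smaller than the second. Hence $\omega_\psi\le2G^{-1/2}\mathbf e_k\max(1,\Lambda_k)$. For a copy $\alpha\cD_{k-1}$ centered at $y\in T_k$, the inclusion $Q_{j+n}\supset B_{3D_j}$ shows that
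$$\alpha\max(1,\Lambda_{k-1}(\cdot-y))\le\max(1,\Lambda_k)\quad\text{on }B(y,2r_{k-1}).$$
Outside this ball, $\alpha\omega_{k-1}(\cdot-y)\le G^L(2L+2)^ke^{-c_0r_{k-1}}\mathbf e_k\le G^{-1}\mathbf e_k$. Adding these bounds proves the second property.

\emph{The infinite family.} The families $\nu_k\cD_k$, with $\nu_k=\prod_{i=1}^kG_i^{n-L}$, increase with $k$. Let $\cD$ be their union, $\Lambda=\sup_\cD\Lambda_\psi$ and $\omega=\sum_\cD\omega_\psi$. Put $C_2=2r_0G_1^{n+1}$ and note that $C_2/\nu_{k-1}\ge G_k^{n+1}$. By induction, the waves added at stage $k\ge1$ satisfy $|\psi|+\omega_\psi\le C_2G_k^{-1}\mathbf e_k$. There are at most $r_k$ of them, so $\sum|\psi|$ and $\omega$ converge in $L^2\cap L^\infty$.

The centers of the copies of $\cD_k$ form the set $K_k$ of finite sums $\sum_{i>k}y_i$, $y_i\in T_i$. This set is $10r_k$-separated. Let $K=K_0$. A ball of radius $r_k$ contains at most $(2L+1)^k$ points of $K$, so \eqref{bb} gives
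\begin{equation}\label{count}
\#(K\cap B(x,R))\le(2L+1)\Log^bR .
\end{equation}
Letting $k\to\infty$ in \eqref{ind}, and using the separation and $K_k\subset K$, we obtain
\begin{equation}\label{U}
\omega\le U\Lambda,\qquad U=\lim U_k\le C_nr_0^{-1/2}\big(\one_{\dist(x,K)\le2r_0}+\scal{\dist(x,K)}^{-2n}\big).
\end{equation}

\subsection{The eigenfunction}
\begin{lemma}\label{random}
There are $c_\psi\in[1,2]$ such that $u_0=\sum_\cD c_\psi\psi$ satisfies $|u_0|\ge\sup_Q\Lambda$ on at least $1/10$ of every cube $Q$.
\end{lemma}

\begin{proof}
By compactness and uniform convergence it suffices to treat a finite family $\nu_m\cD_m$, and to prove the assertion for each of its levels $\Lambda_\psi$. We choose the coefficients in decreasing order of generation, one center at a time.

Let $\psi_1,\dots,\psi_J$ be the waves of generation $k$ with a given center, and let $v$ be the sum already constructed. Take $(c_i)$ uniformly distributed in $[1,2]^J$, and let $\eta_k=r_k^{-n-2}$. At each point, the inequality
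$$\Big|v+\sum c_i\psi_i\Big|\ge\eta_k\max(|v|,|\psi_1|,\dots,|\psi_J|)$$
fails with probability at most $C_J\eta_k$. Indeed, it always holds if $|v|\ge4J\max|\psi_i|$; otherwise vary the coefficient of the largest $|\psi_i|$. With probability at least $1/2$ it therefore fails on a set of measure at most $1/r_k$, and we make such a choice.

A cube meets at most one of the balls $B(y,r_k)$, $y\in K_k$, for each $k$. Hence, on $9/10$ of each cube, $|u_0|\ge\eta_0\cdots\eta_k|\psi|\ge\eta_k^2|\psi|$ for all $k$ and all waves $\psi$ of generation $k$. Since $\eta_k^2G_k^{1/2}r_k^{-n}\ge1$, Lemma \ref{beam} (3) settles the levels of generation $k\ge1$.

In generation $0$ we impose one more condition. Normalize the copy to be $\cD_0$, and let $Q$ meet $B_{r_0/4}$. Suppose that two vectors $c,c'$ both make $|v+\sum c_i\psi_i|<r_0^{-1/4}\sup_Q\varrho$ on $9/10$ of $Q$. Then $|\sum(c_i-c_i')\cos(\xi_i\cdot x)|\le Cr_0^{-1/4}$ on $8/10$ of $Q$. For any phases $\beta_i$, the functions $\cos(\xi_i\cdot x+\beta_i)$ are linearly independent on sets of positive measure. By compactness, $|c-c'|\le C_nr_0^{-1/4}$. The probability that some cube is bad is thus $O(r_0^nr_0^{-(n+1)})$, so this condition can be met as well.
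\end{proof}

Apply Lemma \ref{absorb} with $\Sigma=\{|u_0|\ge\Lambda\}$ and $f=(\Delta+1)u_0$, and put $u=u_0-g\in\cH^2$. By \eqref{U}, $|g|\le\Lambda/2$, so $|u|\ge\Lambda/2>0$ on $\Sigma$. Since $(\Delta+1)u$ vanishes outside $\Sigma$,
\begin{equation}\label{V0}
(\Delta+1)u=V_0u\quad\text{with $V_0$ real and }|V_0|\le2C_1U\le\tfrac12 .
\end{equation}

\subsection{Coercivity}
It remains to make the operator coercive, which we do by adding thin barriers along the nodal set of $u$ near $K$. For $y\in K$, let $B^y=B(y,3r_0)$ and $u_y=u/\sup_{B(y,4r_0)}|u|$. We first show that
\begin{equation}\label{small}
\sup_{y\in K}|\{x\in B^y:|u_y(x)|\le t\}|\to0\quad\text{as }t\to0 .
\end{equation}
Expand the amplitudes of the beams at $y$ to order $M$, using Lemma \ref{beam} (1). By the choice of $M$, this gives $u=\Pi(\cdot-y)+O_{r_0}(\omega(y))$ on $B(y,4r_0)$. Here $\Pi$ belongs to a fixed finite-dimensional space, spanned by $\cD_0$ and by the real and imaginary parts of $x^\alpha e^{ix_j}$, $|\alpha|<M$. The supremum over $B_{2r_0}$ is a norm on this space. Moreover $\omega(y)\le\Lambda(y)\le2\sup_{B(y,2r_0)}|u|$ by Lemma \ref{random}. Hence $\sup_{B(y,2r_0)}|u_y|$ is bounded below uniformly in $y$.

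The functions $u_y(\cdot+y)$ thus form a precompact subset of $C^1(\bar B_{3r_0})$, whose limit points are nonzero solutions of $|\Delta v|\le2|v|$. Such solutions vanish only on null sets \cite{FG}, and \eqref{small} follows.

By Kato's inequality, $\mathsf m_y=\Delta|u_y|+(1-V_0)|u_y|$ is a nonnegative measure. For $\kappa>0$, the function $\Phi=|u_y|+1/\kappa$ satisfies $-\Delta\Phi/\Phi\ge-\kappa\mathsf m_y+\frac13\one_{|u_y|\ge2/\kappa}$. Use $\|\nabla f\|^2\ge\int(-\Delta\Phi/\Phi)|f|^2$, together with \eqref{small} and Sobolev's inequality. For a fixed large $\kappa$ we obtain
$$\|f\|^2\le6\|\nabla f\|^2+3\kappa\int|f|^2d\mathsf m_y,\qquad f\in C_0^\infty(B^y).$$
Apply this to $\zeta f$, where $\zeta$ runs over translates of a fixed bump function with $\|\nabla\zeta\|\le\|\zeta\|/10$. Poincar\'e's inequality on the support of $\zeta$ then bounds the mean of $f$ there. Let $\chi_y\in C_0^\infty(B^y)$ be translates of one nonnegative cutoff, equal to $1$ on $B(y,5r_0/2)$. Summing over the bumps, we get for all $f\in C_0^\infty(\R^n)$
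\begin{equation}\label{poinc}
\|f\|^2_{B(y,2r_0)}\le C_n\Big(\|\nabla f\|^2_{B^y}+\kappa\int\chi_y|f|^2d\mathsf m_y\Big).
\end{equation}

Choose an odd $F\in C_0^\infty(\{1<|s|<2\})$ with $\int_0^\infty F''(s)s^{-1}ds=2\int_0^\infty F(s)s^{-3}ds=1$. For small $t>0$, define $\tilde u$ by replacing $u_y$ with $u_y+\kappa t^2\chi_yF(u_y/t)$ on each $B^y$. Then $\tilde u\in\cH^2$, $\tilde u=(1+O(t))u$, and $(\Delta+1)\tilde u=V\tilde u$. Here $V=V_0$ outside the balls $B^y$, while on $B^y$
$$V=V_0+\kappa\chi_y\,\sigma_t'(u_y)|\nabla u_y|^2+O(1)\one_{|u_y|\le2t},\qquad\sigma_t(s)=\int_0^{s/t}\frac{F''(r)}r\,dr,$$
uniformly in $t$ and $y$. The function $\beta_t=\sigma_t-\sgn$ is uniformly bounded and supported in $[-2t,2t]$, and
$$\sigma_t'(u_y)|\nabla u_y|^2-\mathsf m_y=\operatorname{div}\big(\beta_t(u_y)\nabla u_y\big)-\beta_t(u_y)\Delta u_y .$$
By \eqref{small} and the inequalities of H\"older and Sobolev, we conclude that, uniformly in $y$ as $t\to0$,
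$$\int_{B^y}(V-V_0)|f|^2=\kappa\int\chi_y|f|^2d\mathsf m_y+o(1)\big(\|\nabla f\|_{B^y}^2+\|f\|^2_{B(y,2r_0)}\big).$$
On the other hand, \eqref{count}, \eqref{U}, \eqref{V0} and the Fefferman-Phong inequality give
$$\int|V_0||f|^2\le Cr_0^{-1/2}\Big(\|\nabla f\|^2+\sum_{y\in K}\|f\|^2_{B(y,2r_0)}\Big),$$
with $C$ independent of $r_0$. The balls $B^y$ are disjoint. In view of \eqref{poinc}, taking $r_0$ large and then $t$ small yields $\int V|f|^2\ge-(1-\delta)\|\nabla f\|^2$. The potential $V$ is bounded and satisfies \eqref{sparse}, and $H\tilde u=\tilde u$. This proves Theorem \ref{th3}. \qed

\end{document}
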